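\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Bmix}[3]{\mathcal B^{#1}_{#2;#3}}

\title[Mixed spectral Barron regularity: a short proof]{A Short Proof of the Sharp Mixed Spectral Barron Regularity of Coulombic Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65, 35J10; Secondary 35Q40, 81V55}
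\keywords{Coulomb Hamiltonian, spectral Barron space, mixed regularity, Hardy inequality, Pauli principle}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Ming and Yu on the mixed spectral Barron regularity of molecular Coulomb eigenfunctions, in its full parameter range. A truncation shows that $\widehat\psi$ is integrable, and a finite induction then adds the weights. The argument needs two integral estimates, one obtained by integrating along lines and the other by scaling. Antisymmetry is used only to make $\psi$ vanish on collision sets, and this condition turns out to be necessary as well: for $s,a_i\geq0$ with $s+\max_ia_i<1$, an eigenfunction satisfies
\[
\jb\xi^s\prod_{i=1}^N\jb{\xi_i}^{a_i}\,\widehat\psi\in L^1(\R^{3N})
\]
if and only if it vanishes on $\{x_i=x_j\}$ for each pair $i<j$ with $s+a_i+a_j\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

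Consider a molecule with $N\geq1$ electrons and with nuclei of charges $Z_1,\dots,Z_L>0$ fixed at $R_1,\dots,R_L\in\R^3$. Its electronic Hamiltonian is
\begin{equation}\label{eq:H}
H=-\frac12\Delta+V,\qquad
V(x)=-\sum_{i=1}^N\sum_{\nu=1}^L\frac{Z_\nu}{\abs{x_i-R_\nu}}+\sum_{i<j}\frac1{\abs{x_i-x_j}}.
\end{equation}
By Hardy's inequality, multiplication by each term of $V$ maps $H^1(\R^{3N})$ into $L^2(\R^{3N})$. An \emph{eigenfunction} is a function $\psi\in H^1(\R^{3N})$ with $H\psi=E\psi$ in the sense of distributions for some $E\in\R$.

Since each term of $V$ involves at most two electrons, eigenfunctions have mixed derivatives of high total order. In Sobolev spaces this was discovered by Yserentant \cite{Y04} and refined by Kreusler and Yserentant \cite{KY} and by Meng \cite{Meng}. The gain from the Pauli principle is obtained there through Hardy-type inequalities.

Spectral Barron spaces measure $\widehat\psi$ in weighted $L^1$ norms instead. Momentum-space regularity arguments go back to Simon \cite{S74}. Yserentant \cite{Y26} proved isotropic Barron regularity of every order below one, and Ming and Yu \cite{MY25} treated more general potentials. In \cite{MY}, Ming and Yu added coordinate-product weights and found the optimal range of exponents. Their proof computes weighted bounds for three Coulomb operators, extends the product of the resolvent and $V$ by density, and identifies the extension with the Sobolev realization. It then follows \cite{Y26} in summing a Neumann series for a map that contracts in two norms. Their sharpness proof expands the Fourier transform of a cusp, using the analytic structure theorem of \cite{FHHS}.

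This paper reproves the theorem of \cite{MY} by estimating the eigenfunction directly, so that no operator has to be extended or inverted. There are three points.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The product weight is built up in finitely many steps, each of which uses a norm already known to be finite. The induction starts from $\widehat\psi\in L^1$, which follows by integrating an inequality for $(\abs{\widehat\psi}-\varepsilon\jb\xi^{-3/2})_+$. This replaces the contraction argument.
\item The antisymmetric pair estimate is replaced by a three-dimensional Hardy inequality for functions that vanish at a point. It is proved by scaling.
\item The weaker hypothesis of vanishing is also necessary. This gives sharpness without any structure theorem or Fourier asymptotics.
\end{enumerate}

Several ingredients have antecedents. The bound in Lemma~\ref{lem:line} is, apart from its constant, that of \cite[Lemma~2.3]{Y26}, and the separation of low and high frequencies also appears there. Carrying the weights of inactive electrons through a convolution, and exploiting a difference of two Coulomb kernels, are ideas from \cite{MY}. A finite bootstrap, in the Lebesgue exponent rather than in the weight, is used in \cite[Section~2]{MY26}. Truncation at a level is the classical device of De Giorgi and Stampacchia \cite{St}, and the necessity argument is a weak form of Kato's cusp condition \cite{Kato}. The regularity proof below relies only on Hardy's inequality and textbook Fourier analysis.

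Section~\ref{sec:setting} contains the statements. The two integral estimates are in Section~\ref{sec:operators}. They are applied to the eigenfunction in Section~\ref{sec:gain}, and Section~\ref{sec:proof} finishes the regularity proof. Sharpness is treated separately in Section~\ref{sec:sharp}, and Section~\ref{sec:conclusion} concludes.

\section{Setting and main results}\label{sec:setting}

The Fourier transform on $\R^d$ is $\widehat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\dd x$, and $\jb z=(1+\abs z^2)^{1/2}$. For $a\in[0,\infty)^N$ and $\xi\in(\R^3)^N$, put
\[
m_a(\xi)=\prod_{i=1}^N\jb{\xi_i}^{a_i}.
\]

\begin{definition}[Mixed spectral Barron space {\cite{MY}}]\label{def:space}
Let $s,\alpha,\beta\geq0$ and $\varnothing\neq I\subseteq\{1,\dots,N\}$. Set $a_i=\alpha$ for $i\in I$ and $a_i=\beta$ for $i\notin I$. The space $\Bmix{s}{I}{\alpha,\beta}$ consists of the tempered distributions $u$ with $\jb\xi^sm_a\widehat u\in L^1(\R^{3N})$.
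\end{definition}

A function is \emph{antisymmetric with respect to $I$} if exchanging $x_i$ and $x_j$ reverses its sign for all distinct $i,j\in I$. Our goal is the following result.

\begin{theorem}[Ming and Yu {\cite[Theorem~2.2]{MY}}]\label{thm:main}
Let $\psi$ be an eigenfunction that is antisymmetric with respect to a nonempty set $I$. Then $\psi\in\Bmix{s}{I}{\alpha,\beta}$ for all $s,\alpha,\beta\geq0$ such that
\begin{equation}\label{eq:main}
\begin{cases}
s+\alpha<1,&I^c=\varnothing,\\
s+\alpha+\beta<1,&\abs{I^c}=1,\\
s+\max\{\alpha+\beta,2\beta\}<1,&\abs{I^c}\geq2.
\end{cases}
\end{equation}
\end{theorem}

A spin configuration $\sigma$ partitions the electrons into nonempty blocks of equal spin. Call this partition $\mathcal I_\sigma$. The spatial component $\psi_\sigma$ of a fermionic eigenfunction is antisymmetric with respect to each block.

\begin{theorem}[Ming and Yu {\cite[Theorem~2.3]{MY}}]\label{thm:spin}
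One has $\psi_\sigma\in\Bmix{s}{I}{\alpha,\beta}$ for every $I\in\mathcal I_\sigma$ and all $s,\alpha,\beta\geq0$ such that
\begin{equation}\label{eq:spin}
\begin{cases}
s+\alpha<1,&\abs{\mathcal I_\sigma}=1,\\
s+\alpha+\beta<1,&\abs{\mathcal I_\sigma}=2,\\
s+\max\{\alpha+\beta,2\beta\}<1,&\abs{\mathcal I_\sigma}\geq3.
\end{cases}
\end{equation}
\end{theorem}

Both theorems are cases of one statement that does not mention symmetry. Lemma~\ref{lem:L1} will show that every eigenfunction has an integrable Fourier transform. We may therefore take $\psi$ bounded and continuous, and we always do so. Call $(s,a)\in[0,\infty)\times[0,\infty)^N$ \emph{admissible for $\psi$} if
\begin{align}
s+a_i&<1&&\text{for every }i,\label{eq:one}\\
s+a_i+a_j&<1&&\text{for every }i<j\text{ such that }\psi\not\equiv0\text{ on }\{x_i=x_j\}.\label{eq:two}
\end{align}

\begin{theorem}[General product weights]\label{thm:general}
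If $(s,a)$ is admissible for an eigenfunction $\psi$, then $\jb\xi^sm_a\widehat\psi\in L^1(\R^{3N})$.
\end{theorem}

\subsection{Sharpness}

Condition \eqref{eq:two} is necessary for each individual eigenfunction.

\begin{proposition}[Necessity of vanishing]\label{prop:converse}
Let $\psi$ be an eigenfunction with $\jb\xi^sm_a\widehat\psi\in L^1$, where $s,a_1,\dots,a_N\geq0$. If $i<j$ and $s+a_i+a_j\geq1$, then $\psi=0$ on $\{x_i=x_j\}$.
\end{proposition}

This recovers the optimality statement of \cite[Proposition~2.7 and Corollary~2.8]{MY}.

\begin{corollary}[Atomic ground states]\label{cor:sharp}
Let $N\in\{1,2,3\}$ and $I=\{1\}$, and let $\Phi_N$ be the scalar ground state of the neutral atom with $N$ electrons. For $s,\alpha,\beta\geq0$, one has $\Phi_N\in\Bmix{s}{I}{\alpha,\beta}$ if and only if \eqref{eq:main} holds. Hence none of the three regions in \eqref{eq:main} can be enlarged.
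\end{corollary}

\section{Coulomb operators in momentum space}\label{sec:operators}

Let $r$ range over the finitely many collision variables $x_i-R_\nu$ and $x_i-x_j$, $i<j$. The set of electrons involved in $r$ is $J_r=\{i\}$ or $J_r=\{i,j\}$, respectively. For $k\in\R^3$, let $e_rk\in(\R^3)^N$ have $k$ in position $i$, have $-k$ in position $j$ if $r=x_i-x_j$, and be zero elsewhere. For Borel functions $g\geq0$, define
\[
K_rg(\xi)=\int_{\R^3}\frac{g(\xi-e_rk)}{\abs k^2}\dd k\in[0,\infty].
\]

Given $r$, we also use the coordinates $(r,y)$ with $y=(x_\ell)_{\ell\neq i}$. Their dual variables $(z,\eta)$ are $z=\xi_i$ and $\eta_\ell=\xi_\ell$, except that $\eta_j=\xi_i+\xi_j$ when $r=x_i-x_j$. Both changes of variables preserve Lebesgue measure. Translation of $\xi$ by $e_rk$ moves $z$ by $k$ and fixes $\eta$.

Let $\psi$ be an eigenfunction, and write $\widehat\psi(z,\eta)$ for $\widehat\psi(\xi)$. In three dimensions, $\abs r^{-1}=(2\pi^2)^{-1}\int e^{ik\cdot r}\abs k^{-2}\dd k$ as a distribution, and $\abs k^{-2}\in L^1+L^2$. Take the Fourier transform in $y$ and apply the convolution theorem to $\widehat\psi(\cdot,\eta)\in L^2(\R^3)$ for almost every $\eta$. For $r=x_i-x_j$ this gives
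\begin{equation}\label{eq:conv}
\widehat{\psi/\abs r}\,(z,\eta)=\frac1{2\pi^2}\int_{\R^3}\frac{\widehat\psi(p,\eta)}{\abs{z-p}^2}\dd p\qquad\text{a.e.}
\end{equation}
For $r=x_i-R_\nu$, the integrand has the additional factor $e^{-i(z-p)\cdot R_\nu}$. The eigenvalue equation reads $\jb\xi^2\widehat\psi=(1+2E)\widehat\psi-2\widehat{V\psi}$. Thus, with a constant $C_0>0$, almost everywhere
\begin{equation}\label{eq:basic}
\jb\xi^2\abs{\widehat\psi}\leq C_0\Bigl(\abs{\widehat\psi}+\sum_r\bigl|\widehat{\psi/\abs r}\bigr|\Bigr),
\qquad
\bigl|\widehat{\psi/\abs r}\bigr|\leq K_r\abs{\widehat\psi}.
\end{equation}

\subsection{An estimate for all collisions}

The kernel $\abs k^{-2}$ cancels the Jacobian of polar coordinates, so $K_r$ is a superposition of integrals along lines.

\begin{lemma}[Line estimate]\label{lem:line}
For $g,h\geq0$ one has $\int hK_rg=\int gK_rh$. For $\gamma>1$, the function $K_r\jb\cdot^{-\gamma}$ is bounded on $\R^{3N}$.
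\end{lemma}

\begin{proof}
The identity follows from Tonelli's theorem, a translation in $\xi$, and the substitution $k\mapsto-k$. For $\omega\in\mathbb S^2$, let $t_0$ minimize $\abs{\xi-te_r\omega}$ over $t\in\R$. Since $\abs{e_r\omega}\geq1$, we have $\abs{\xi-te_r\omega}\geq\abs{t-t_0}$. Hence
\[
K_r\jb\cdot^{-\gamma}(\xi)=\int_{\mathbb S^2}\int_0^\infty\jb{\xi-te_r\omega}^{-\gamma}\dd t\dd\omega\leq4\pi\int_\R\jb t^{-\gamma}\dd t.\qedhere
\]
\end{proof}

\subsection{The gain from vanishing}

The next lemma is a Hardy inequality on the Fourier side: dividing by $\abs r$ costs exactly one order if the function vanishes at $r=0$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $0<\theta<1$. If $g\in L^1(\R^3)$ and $\int g=0$, then
\[
\int_{\R^3}\abs z^{\theta-1}\left|\int_{\R^3}\frac{g(p)}{\abs{z-p}^2}\dd p\right|\dd z\leq C_\theta\int_{\R^3}\abs p^\theta\abs{g(p)}\dd p.
\]
\end{lemma}

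\begin{proof}
As $\int g=0$, we may subtract $\abs z^{-2}$ from the kernel. By Tonelli's theorem, it is then enough to show that, for $p\neq0$,
\[
\int_{\R^3}\abs z^{\theta-1}\left|\frac1{\abs{z-p}^2}-\frac1{\abs z^2}\right|\dd z=C_\theta\abs p^\theta,\qquad C_\theta<\infty.
\]
Rotation and scaling reduce this to convergence for one unit vector $p$. The integrand is $O(\abs z^{\theta-3})$ near $0$, $O(\abs{z-p}^{-2})$ near $p$, and $O(\abs z^{\theta-4})$ at infinity. It is therefore integrable.
\end{proof}

\section{Integrability and a regularity gain}\label{sec:gain}

In this section and the next, $\psi$ is an eigenfunction and $f=\abs{\widehat\psi}$. We first prove that $f$ is integrable. This fact is known \cite{Y26,MY25}, but a truncation derives it directly from Lemma~\ref{lem:line}.

\begin{lemma}[Integrability]\label{lem:L1}
One has $f\in L^1(\R^{3N})$.
\end{lemma}

\begin{proof}
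Put $K=C_0(\operatorname{Id}+\sum_rK_r)$ and $h=\jb\xi^{-3/2}$. Then $\jb\xi^2f\leq Kf$ by \eqref{eq:basic}, and $M=\sup Kh$ is finite by Lemma~\ref{lem:line}. For $\varepsilon>0$, let
\[
f_\varepsilon=\max\{f-\varepsilon h,0\}.
\]
Where $f_\varepsilon>0$ we have $f>\varepsilon h$, so $f_\varepsilon\leq f^2/(\varepsilon h)\leq\varepsilon^{-1}\jb\xi^2f^2$. Since $\psi\in H^1$, it follows that $f_\varepsilon\in L^1$.

Outside the bounded set $B=\{\jb\xi^{1/2}\leq2M\}$ we have $\jb\xi^{-2}\leq h/(2M)$. As $f\leq f_\varepsilon+\varepsilon h$, this gives
\[
f\leq\frac h{2M}Kf\leq\frac h{2M}Kf_\varepsilon+\frac{\varepsilon h}2,
\qquad\text{and so}\qquad
f_\varepsilon\leq\frac h{2M}Kf_\varepsilon
\quad\text{a.e. outside }B.
\]
Integrating and using the symmetry of $K$, we find
\[
\int f_\varepsilon\leq\int_Bf+\frac1{2M}\int f_\varepsilon Kh\leq\int_Bf+\frac12\int f_\varepsilon.
\]
Hence $\int f_\varepsilon\leq2\int_Bf$, which is finite because $f\in L^2$. Let $\varepsilon\downarrow0$ and apply monotone convergence.
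\end{proof}

We next show that the isotropic factor of an admissible weight is controlled by the product factor.

\begin{proposition}[Isotropic gain]\label{prop:gain}
If $(s,a)$ is admissible for $\psi$, then
\[
\int\jb\xi^sm_af\leq C\int m_af.
\]
\end{proposition}

\begin{proof}
Multiply the first inequality in \eqref{eq:basic} by $\jb\xi^{s-2}m_a$ and integrate. The term containing $f$ is bounded by $C_0\int m_af$, since $s<1$. It remains to bound
\[
Q_r=\int\jb\xi^{s-2}m_a\bigl|\widehat{\psi/\abs r}\bigr|
\]
for each $r$. Put
\[
\lambda=s+\sum_{\ell\in J_r}a_\ell,\qquad b=\prod_{\ell\notin J_r}\jb{\xi_\ell}^{a_\ell}.
\]
The weight $b$ depends only on $\eta$, so $bK_rf=K_r(bf)$.

Suppose that $\lambda<1$. Then $\jb\xi^{s-2}m_a\leq\jb\xi^{\lambda-2}b$, and Lemma~\ref{lem:line} with $\gamma=2-\lambda$ gives
\[
Q_r\leq\int\jb\xi^{\lambda-2}K_r(bf)=\int bf\,K_r\jb\cdot^{\lambda-2}\leq C\int m_af.
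\]

Suppose that $\lambda\geq1$. By admissibility, $r=x_i-x_j$, the function $\psi$ vanishes on $\{r=0\}$, and $0<a_i<1$. By Lemma~\ref{lem:L1}, the function $\eta\mapsto\int\widehat\psi(p,\eta)\dd p$ is integrable. Its inverse Fourier transform is a constant multiple of $\psi|_{r=0}=0$, so
\[
\int_{\R^3}\widehat\psi(p,\eta)\dd p=0\qquad\text{for a.e. }\eta.
\]
Since $s+a_j<1$ and $z=\xi_i$, we also have
\[
\jb\xi^{s-2}m_a\leq\jb\xi^{-1}\jb z^{a_i}b\leq\abs z^{a_i-1}b.
\]
Apply Lemma~\ref{lem:hardy} with $\theta=a_i$ to \eqref{eq:conv}, multiply by $b$, and integrate in $\eta$. This gives
\[
Q_r\leq C\int\abs{\xi_i}^{a_i}bf\leq C\int m_af.\qedhere
\]
\end{proof}

\section{Proof of the regularity theorems}\label{sec:proof}

A small isotropic gain raises all the coordinate exponents a little, and finitely many such steps reach the full weight.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
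The inequalities \eqref{eq:one} and \eqref{eq:two} are strict. We can therefore choose an integer $n\geq1$ so large that $(\delta,a)$ is admissible for $\delta=(a_1+\dots+a_N)/n$. For $0\leq k<n$, the pair $(\delta,ka/n)$ is then admissible too. Since $m_{a/n}\leq\jb\xi^\delta$, Proposition~\ref{prop:gain} yields
\[
\int m_{(k+1)a/n}f\leq\int\jb\xi^\delta m_{ka/n}f\leq C\int m_{ka/n}f.
\]
For $k=0$ the right-hand side is finite by Lemma~\ref{lem:L1}. After $n$ steps we obtain $m_af\in L^1$. A last application of Proposition~\ref{prop:gain}, to $(s,a)$, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:spin}]
Take $a$ as in Definition~\ref{def:space}. Each of \eqref{eq:main} and \eqref{eq:spin} implies \eqref{eq:one}. A continuous function that is odd under the exchange of $x_i$ and $x_j$ vanishes on $\{x_i=x_j\}$, so \eqref{eq:two} needs checking only for the other pairs.

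In Theorem~\ref{thm:main} these pairs are not contained in $I$, and in Theorem~\ref{thm:spin} they join different blocks. There are none in the first line of \eqref{eq:main} or \eqref{eq:spin}. In the second line they have $a_i+a_j=\alpha+\beta$, and in the third they have $a_i+a_j\in\{\alpha+\beta,2\beta\}$. Thus $(s,a)$ is admissible, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Proofs of the sharpness statements}\label{sec:sharp}

When $s+a_i+a_j\geq1$, averages of $\psi$ along the collision set are continuously differentiable across it. The equation allows this only if they vanish there.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Use the coordinates $(r,y)$ for $r=x_i-x_j$. Let $\varphi(y)$ be a Schwartz function with compactly supported Fourier transform, and set
\[
v_\varphi(r)=\int\psi(r,y)\varphi(y)\dd y=(2\pi)^{-3/2}\iint e^{iz\cdot r}\,\widehat\psi(z,\eta)\,\widehat\varphi(-\eta)\dd\eta\dd z.
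\]
Recall that $\xi_i=z$ and $\xi_j=\eta_j-z$. For $\eta$ in a bounded set we thus have $\jb\xi^sm_a\geq c\jb z^{s+a_i+a_j}\geq c\jb z$. Hence $v_\varphi\in C^1(\R^3)$, and both $v_\varphi$ and its gradient are bounded. The same holds when $\varphi$ is replaced by any of its derivatives.

In these coordinates, $H=-\Delta_r+\nabla_r\cdot\nabla_{y_j}-\frac12\Delta_y+\abs r^{-1}+V'$, where $V'$ collects the other Coulomb terms. Integrating the eigenvalue equation against $\varphi$ gives, in the sense of distributions,
\[
-\Delta v_\varphi+\frac{v_\varphi}{\abs r}=g,\qquad
g=\operatorname{div}v_{\nabla_{y_j}\varphi}+v_{(E+\Delta_y/2)\varphi}-\int V'\psi\varphi\dd y.
\]
Each term of $V'$ is a multiple of $\abs{y_\ell-q}^{-1}$ for some $\ell$, with $q$ independent of $y_\ell$. Therefore $\int\abs{V'\varphi}\dd y$ is bounded uniformly in $r$. Since $\psi$ is bounded, so is $g$.

Take a nonzero $\chi\in C_c^\infty(\R^3)$ with $\chi\geq0$. Testing with $\varepsilon^{-2}\chi(r/\varepsilon)$ and rescaling, we obtain
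\[
\int(\nabla v_\varphi)(\varepsilon r)\cdot\nabla\chi(r)\dd r+\int v_\varphi(\varepsilon r)\frac{\chi(r)}{\abs r}\dd r=\varepsilon\int g(\varepsilon r)\chi(r)\dd r.
\]
As $\varepsilon\downarrow0$, the right-hand side tends to zero, and the first integral tends to $\nabla v_\varphi(0)\cdot\int\nabla\chi=0$. Hence $v_\varphi(0)=0$. The functions $\varphi$ considered here are dense in the Schwartz space, so $\psi|_{r=0}=0$.
\end{proof}

We use two classical facts about a neutral atom, with no symmetry imposed. The bottom of its spectrum is an eigenvalue \cite{Zh}. The corresponding nonnegative continuous eigenfunction $\Phi_N$ is strictly positive everywhere, by Harnack's inequality \cite[Theorem~C.1.3]{S82}.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Antisymmetry with respect to $\{1\}$ is no restriction, so Theorem~\ref{thm:main} gives sufficiency. For $N=1$, the Fourier transform of $\Phi_1=e^{-\abs x}$ is a nonzero multiple of $\jb\xi^{-4}$, and $\jb\xi^{s+\alpha-4}\in L^1(\R^3)$ requires $s+\alpha<1$. For $N=2,3$, the function $\Phi_N$ has no zeros. Proposition~\ref{prop:converse} for the pair $(1,2)$ therefore forces $s+\alpha+\beta<1$. When $N=3$, the pair $(2,3)$ also forces $s+2\beta<1$.
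\end{proof}

As observed in \cite{MY}, the same states show that \eqref{eq:spin} is sharp. If at least $N$ spin states are available, multiplying the symmetric function $\Phi_N$ by an antisymmetric spin factor produces a fermionic eigenfunction whose nonzero components have $N$ singleton blocks.

\section{Conclusion}\label{sec:conclusion}

The mixed Barron regularity of Coulombic eigenfunctions follows from a line estimate and a Hardy inequality, combined by a truncation and a finite induction. The exact operator norms computed in \cite{MY} are not needed, and we do not recover them. Within the range \eqref{eq:one}, Theorem~\ref{thm:general} and Proposition~\ref{prop:converse} show that the integrable product weights of an eigenfunction are determined by the collision sets on which it vanishes. It would be interesting to find a similar criterion for the Jastrow quotients studied in \cite{Eh,MY26}.

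\end{document}
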